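\documentclass[leqno]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\Omega}
\newcommand{\R}{\mathbb R}
\newcommand{\vs}{\vskip0.3cm\noindent}
\begin{document}
\title{Universal Inequalities for the Buckling Problem\\ of Arbitrary Order via Sum Rules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the universal inequality of Jost, Li-Jost, Wang and Xia for the buckling problem of order $l$ on bounded domains in $\R^n$. It covers every $l$ when $n\geq3$, with a smaller constant, and $l=2$ when $n=2$. For $n=2$ and $l\geq3$ we obtain the inequality only with a larger constant. We also show that the trial functions of the earlier proofs need not satisfy the boundary conditions. Our argument does not use them.
\end{abstract}

\section{Introduction}
Let $\om\subset\R^n$, $n\geq2$, be a bounded domain with smooth boundary and outer normal $\nu$, and let $l\geq2$ be an integer. The {\it buckling problem of order $l$} is
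\begin{equation}\label{prob}
(-\Delta)^lu=-\La\Delta u\ \text{ in }\om,\qquad
u=\frac{\partial u}{\partial\nu}=\dots=\frac{\partial^{l-1}u}{\partial\nu^{l-1}}=0\ \text{ on }\partial\om .
\end{equation}
Its eigenvalues, counted with multiplicity, are written $0<\La_1\leq\La_2\leq\cdots$. An inequality among them is {\it universal} if it does not involve $\om$.

For the fixed membrane, such inequalities were found by Payne, P\'olya and Weinberger [PPW] and sharpened by Yang [Y]. Harrell and Stubbe [HS] derived them from sum rules; see also [LP]. For \eqref{prob} with $l=2$, the ratio $\La_2/\La_1$ was estimated in [PPW] and [HY], and [PPW] asked for a bound on all $\La_{k+1}$. As Ashbaugh explains [A, \S3.5], the obstacle is that multiplication by a coordinate is not symmetric for the Dirichlet inner product. Cheng and Yang [CY1] introduced new trial functions to get around this. They arrived at
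\begin{equation}\label{yang}
\sum_{i=1}^k(\La_{k+1}-\La_i)^2\leq c\sum_{i=1}^k(\La_{k+1}-\La_i)\La_i
\end{equation}
with $c=4(n+2)/n^2$, and conjectured that $c=4/n$ is admissible.

To state the results for general $l$, fix $k\geq1$ and put
\[
g_i=\max\{\La_{k+1}-\La_i,0\},\qquad S=\sum_{i=1}^kg_i^2,
\]
\[
U=\sum_{i=1}^kg_i^2\La_i^{(l-2)/(l-1)},\qquad V=\sum_{i=1}^kg_i\La_i^{1/(l-1)}.
\]
The main theorem of Jost, Li-Jost, Wang and Xia [JLWX, Theorem 1.1], after squaring, reads
\begin{equation}\label{jlwx}
S^2\leq\frac{4(l-1)(n+2l-2)}{n^2}\,UV .
\end{equation}
By longer versions of the same argument, $n+2l-2$ was replaced by $n+2l-8/3$ in [CY2] for $l=2$ and in [CQWX] for all $l$. We prove the following.

\vs{\bf Theorem 1.1.} {\it Let $c_n=n^2+4n-6$ for $n\geq3$, and $c_2=32/9$. For all $l\geq2$ and $k\geq1$, the eigenvalues of \eqref{prob} satisfy}
\begin{equation}\label{main}
S^2\leq\frac{4(l-1)(n+2l)}{c_n}\,UV .
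\end{equation}

\vs{\bf Remark.} For $n\geq3$ this is stronger than \eqref{jlwx}, even with $8/3$ in place of $2$, because
\[
\frac{n+2l}{n+2l-8/3}\leq\frac{n+4}{n+4/3}<\frac{c_n}{n^2}.
\]
The last inequality is equivalent to $2n^2-n-12>0$.

\vs{\bf Corollary 1.1.} {\it Inequality \eqref{yang} holds for every $l\geq2$ with $c=4(l-1)(n+2l)/c_n$.}

\vs For $l=2$ and $n\geq3$ this constant is $\frac4n(1+6/c_n)$, within a factor $1+O(n^{-2})$ of the conjectured one. The same sum rules give the full constant of \eqref{jlwx} for the classical plate.

\vs{\bf Theorem 1.2.} {\it Inequality \eqref{jlwx} holds for $n=l=2$. That is, \eqref{yang} holds with $c=4$.}

\vs{\bf Remark (what is not proved).} For $n=2$ and $l\geq3$ we fall short of \eqref{jlwx}. There the constant in \eqref{main} is larger by the factor $9(l+1)/(8l)\leq3/2$. We do not treat the spherical domains of [JLWX].

\vs{\bf Remark (the earlier trial functions).} The construction of [CY1], as used in [CY2], [JLWX] and [CQWX], writes $x_\alpha\nabla u_i=\nabla h+W$, where $u_i$ is an eigenfunction and $\operatorname{div}W=0$. It then applies the Rayleigh--Ritz inequality to $h$ minus a combination of eigenfunctions. This requires $h\in H^l_0(\om)$. In that case, since $x_\alpha$ is harmonic,
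\[
0=\int_\om x_\alpha\Delta h=\int_\om x_\alpha\operatorname{div}(x_\alpha\nabla u_i)=\int_\om u_i .
\]
But the $u_i$ are complete in $H^1_0(\om)$, so on every domain some $u_i$ has nonzero mean. On a disk with $l=2$, this already happens for $u_1$. Those proofs therefore have a gap, and we cannot appeal to them for the remaining planar case.

\vs Our proof returns to the admissible functions $x_\alpha u_i$ of [PPW], and expands them in eigenfunctions with the weights $g_i^2$, as in [HS]. The matrices $a$ and $d$ below, their pairing by the Cauchy--Schwarz inequality, and the auxiliary functions $y_\alpha$ come from [CY1] and [CY2]. The moment bound \eqref{mom} and the rearrangement used for Corollary 1.1 appear in [JLWX]; each is reproved here in a line. The ingredient that appears to be new is \eqref{s2}. Taken with the weights $g_i^3$, it absorbs the terms caused by the lack of symmetry.

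\section{Proofs of the Results}
Give $H^1_0(\om)$ the inner product $(f,h)_D=\int_\om\nabla f\cdot\nabla h$, and write $\|\cdot\|$ for the $L^2$ norm. Functions are real and are extended by zero. With the unitary Fourier transform, set
\[
q_m(f,h)=\operatorname{Re}\int_{\R^n}|\xi|^{2m}\hat f\,\overline{\hat h}\,d\xi,\qquad q_m(f)=q_m(f,f).
\]
Thus $q_1=(\cdot,\cdot)_D$. Problem \eqref{prob} is the eigenvalue problem of the closed form $q_l$, whose domain $H^l_0(\om)$ is dense and compactly embedded in $H^1_0(\om)$. Hence there is an orthonormal basis $\{u_j\}$ of $H^1_0(\om)$, contained in $H^l_0(\om)$, such that
\[
q_l(u_j,f)=\La_j(u_j,f)_D,\qquad q_l(f)=\sum_j\La_j(f,u_j)_D^2\qquad(f\in H^l_0(\om)).
\]
Put $\mu_i=\La_i^{1/(l-1)}$. H\"older's inequality for the probability measure $|\xi|^2|\hat u_i|^2d\xi$ gives
\begin{equation}\label{mom}
q_2(u_i)\leq\mu_i,\qquad q_{l-1}(u_i)\leq\La_i/\mu_i .
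\end{equation}
Define vectors in $\R^n$ by
\[
a_{ij}=\int_\om x\,(\nabla u_i\cdot\nabla u_j),\qquad
b_{ij}=\int_\om u_i\nabla u_j,\qquad
d_{ij}=\big((\partial_\alpha u_i,u_j)_D\big)_{\alpha=1}^n .
\]
Then $a_{ji}=a_{ij}$, and integration by parts gives $b_{ji}=-b_{ij}$ and $d_{ji}=-d_{ij}$. Sums without limits run over all positive integers.

\vs{\bf Lemma 2.1.} {\it For each $i$, the sequences $a_{ij}$, $b_{ij}$, $d_{ij}$ are square summable in $j$, and}
\begin{gather}
\sum_j|d_{ij}|^2\leq\mu_i,\qquad\sum_ja_{ij}\cdot d_{ij}=-\frac n2,\qquad\sum_jb_{ij}\cdot d_{ij}=-1,\label{s1}\\
2\sum_ja_{ij}\cdot b_{ij}\geq(n-2)\sum_j|b_{ij}|^2,\label{s2}\\
\sum_j(\La_j-\La_i)|a_{ij}+b_{ij}|^2\leq(l-1)(n+2l)\La_i/\mu_i .\label{s3}
\end{gather}

\noindent{\it Proof.} Write $u=u_i$. Define $y_\alpha\in H^1_0(\om)$ by $(y_\alpha,f)_D=\int_\om u\,\partial_\alpha f$ for all $f\in H^1_0(\om)$. Then
\[
(x_\alpha u-y_\alpha,f)_D=\int_\om x_\alpha\nabla u\cdot\nabla f.
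\]
So the coefficients of $x_\alpha u-y_\alpha$, $y_\alpha$ and $\partial_\alpha u$ in the basis $\{u_j\}$ are the $\alpha$-th components of $a_{ij}$, $b_{ij}$ and $d_{ij}$. By Parseval's identity, the three sums in \eqref{s1} equal
\[
q_2(u)\leq\mu_i,\qquad\frac12\int_\om x\cdot\nabla|\nabla u|^2=-\frac n2,\qquad\int_\om u\Delta u=-1 .
\]
In the same way, with $y=(y_1,\dots,y_n)$,
\[
\sum_j(a_{ij}+b_{ij})\cdot b_{ij}=\int_\om u\operatorname{div}(xu)=\frac n2\|u\|^2,
\]
\[
\sum_j|b_{ij}|^2=\|\nabla y\|^2=\int_\om u\operatorname{div}y\leq\|u\|\,\|\nabla y\| .
\]
The last step uses $|\xi\cdot\hat y|\leq|\xi||\hat y|$. Hence $\sum_j|b_{ij}|^2\leq\|u\|^2$, and \eqref{s2} follows.

For $f\in C_c^\infty(\om)$ and $1\leq m\leq l$,
\[
\sum_\alpha q_m(x_\alpha f)-q_m(f,|x|^2f)=\frac12\int_{\R^n}|\xi|^{2m}\Delta_\xi|\hat f|^2=m(n+2m-2)\,q_{m-1}(f).
\]
By density the outer terms also agree for $f=u$. Take $m=l$ and $m=1$, and use $q_l(u,|x|^2u)=\La_iq_1(u,|x|^2u)$. The left side of \eqref{s3} becomes
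\[
\sum_\alpha\big(q_l(x_\alpha u)-\La_iq_1(x_\alpha u)\big)=l(n+2l-2)\,q_{l-1}(u)-n\La_i\|u\|^2 .
\]
Now \eqref{s3} follows from \eqref{mom} and from $1=(\int_\om u\Delta u)^2\leq\mu_i\|u\|^2$. \hfill$\Box$

\vs In the double sums below, the terms with $i,j>k$ vanish and the scalar coefficients are bounded. All these sums therefore converge absolutely.

\vs{\it Proof of Theorem 1.1.} Let $\theta=1/n$ if $n\geq3$ and $\theta=2/3$ if $n=2$. Put $\eta=1-3\theta/2$. In both cases
\begin{equation}\label{par}
\theta(n-2)\geq\eta^2,\qquad 0\leq\theta\eta\leq1/6 .
\end{equation}
Multiply \eqref{s3} by $g_i^2$ and \eqref{s2} by $\theta g_i^3$, and sum over $i$. Since $\La_j-\La_i\geq g_i-g_j$ whenever $i\leq k$, we get
\begin{multline*}
\sum_{i,j}\Big\{g_i^2(g_i-g_j)|a_{ij}+b_{ij}|^2+\theta g_i^3\big((n-2)|b_{ij}|^2-2a_{ij}\cdot b_{ij}\big)\Big\}\\
\leq(l-1)(n+2l)U .
\end{multline*}
Let $Q_{ij}$ be the sum of the $(i,j)$ and $(j,i)$ terms, so that the left side is $\frac12\sum_{i,j}Q_{ij}$. Write $s=g_i$, $t=g_j$, $a=a_{ij}$ and $b=b_{ij}$. Then
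\begin{align*}
Q_{ij}={}&(s+t)(s-t)^2(|a|^2+|b|^2)+\theta(n-2)(s^3+t^3)|b|^2\\
&+(s-t)\big(2\eta(s^2+t^2)+\theta(s-t)^2\big)\,a\cdot b .
\end{align*}
Set $v_{ij}=(s^2-t^2)a+\eta(s^2+t^2)b$ and $w=(s-t)^2b$. By \eqref{par} and the inequality $(s+t)(s^3+t^3)\geq(s^2+t^2)^2$,
\begin{align*}
(s+t)Q_{ij}&\geq|v_{ij}|^2+\theta\,v_{ij}\cdot w+(s-t)^2\big((s+t)^2-\theta\eta(s^2+t^2)\big)|b|^2\\
&\geq|v_{ij}|^2+\theta\,v_{ij}\cdot w+(1-\theta\eta)|w|^2\\
&\geq\gamma|v_{ij}|^2,\qquad\text{where }\ \gamma=1-\frac{\theta^2}{4(1-\theta\eta)}>0 .
\end{align*}
In particular $Q_{ij}\geq0$.

The product $a_{ij}\cdot d_{ij}$ is antisymmetric in $i,j$, and $b_{ij}\cdot d_{ij}$ is symmetric. So \eqref{s1} gives
\[
\sum_{i,j}v_{ij}\cdot d_{ij}=2\sum_ig_i^2\sum_j(a_{ij}+\eta b_{ij})\cdot d_{ij}=-(n+2\eta)S .
\]
By the Cauchy--Schwarz inequality,
\[
\gamma(n+2\eta)^2S^2\leq\sum_{i,j}Q_{ij}\cdot\sum_{i,j}(g_i+g_j)|d_{ij}|^2\leq4(l-1)(n+2l)\,UV .
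\]

It remains to check that $\gamma(n+2\eta)^2\geq c_n$. For $n=2$ we have $\eta=0$ and $\gamma=8/9$, so equality holds. For $n\geq3$ we have $\gamma\geq1-3/(10n^2)$ and $n+2\eta=n+2-3/n\leq4n/3$. Hence
\[
\gamma(n+2\eta)^2\geq\Big(n+2-\frac3n\Big)^2-\frac8{15}\geq n^2+4n-5-\frac8{15}>c_n .
\]
This proves \eqref{main}. \hfill$\Box$

\vs{\it Proof of Corollary 1.1.} The sequences $\mu_i$ and $\La_i/\mu_i$ are nondecreasing, and $g_i$ is nonincreasing. Therefore
\[
S\sum_ig_i\La_i-UV=\sum_{i<j}g_ig_j\Big(\frac{\La_j}{\mu_j}-\frac{\La_i}{\mu_i}\Big)(g_i\mu_j-g_j\mu_i)\geq0 .
\]
Insert this in \eqref{main}. \hfill$\Box$

\vs{\it Proof of Theorem 1.2.} Rescale $\om$ so that $\La_{k+1}=1$. For a pair $(i,j)$ write $e=\La_j-\La_i$ and $\sigma=\La_i+\La_j$, and drop the indices on $a,b,d$. Testing the equation for $u_j$ against $x_\alpha u_i$ gives
\[
\La_j(a+b)=\int_\om x\,\Delta u_i\,\Delta u_j-2d .
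\]
Subtracting the same identity with $i$ and $j$ exchanged, we find
\begin{equation}\label{rel}
ea=-4d-\sigma b .
\end{equation}

Let $f_i=2g_i^2-\frac43g_i^3$, so that $f_i\geq\frac23g_i^2$. Define $p,r\geq0$, symmetric in $i$ and $j$, by
\[
g_i^2-g_j^2=pe,\qquad f_i-f_j=re .
\]
When $e=0$, take $p=2g_i$ and $r=4g_i\La_i$. From \eqref{s1}, \eqref{s2} and \eqref{rel},
\begin{align*}
2\sum_ig_i^2&=-\sum_{i,j}pe\,a\cdot d=\sum_{i,j}p\,(4|d|^2+\sigma\,b\cdot d),\\
2\sum_ig_i^2\La_i&=-\sum_{i,j}(g_i^2\La_i+g_j^2\La_j)\,b\cdot d,\\
0&\leq\frac14\sum_{i,j}re\,a\cdot b=-\sum_{i,j}r\Big(b\cdot d+\frac\sigma4|b|^2\Big).
\end{align*}
Add these and put $M=\sigma p-r-g_i^2\La_i-g_j^2\La_j$. This gives
\begin{equation}\label{plane}
2\sum_ig_i^2(1+\La_i)\leq\sum_{i,j}\Big(4p|d|^2+M\,b\cdot d-\frac{\sigma r}4|b|^2\Big).
\end{equation}
Note that $p\leq g_i+g_j$. We claim that
\begin{equation}\label{claim}
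M^2\leq\sigma r\big(g_i^2+g_j^2+4(g_i+g_j-p)\big).
\end{equation}
Granting this, the right side of \eqref{plane} is at most
\[
\sum_{i,j}(4g_i+g_i^2+4g_j+g_j^2)|d|^2\leq2\sum_i(4g_i+g_i^2)\La_i ,
\]
and so $\sum_ig_i^2\leq4\sum_ig_i\La_i$, as required.

If $g_i=g_j=0$, both sides of \eqref{claim} vanish. By symmetry two cases remain.

Suppose $g_i\geq g_j>0$. Then $p=g_i+g_j=2-\sigma$, so $|e|\leq\min\{\sigma,p\}\leq\sigma p$. Moreover
\[
r=\sigma p-\tfrac13e^2\geq\tfrac23\sigma p,\qquad M=\tfrac13e^2-(g_i^2\La_i+g_j^2\La_j).
\]
Since $|e|\leq g_i$ and $g_i\La_i+g_j\La_j=\frac12(\sigma p-e^2)$, the number $M$ is a difference of two numbers in $[0,\frac12g_i\sigma p]$. As $p\leq2$, we get $M^2\leq\frac12g_i^2\sigma^2p\leq g_i^2\sigma r$.

Suppose $g=g_i>0=g_j$, and let $\tau=g/e\in(0,1]$. Then
\[
p=g\tau,\qquad\sigma r\geq f_i\geq\tfrac23g^2,\qquad M=g^2\big(g-\tfrac23\tau\big).
\]
Hence $M^2/(\sigma r)\leq\frac32g^2(g-\frac23\tau)^2$. This is at most $g^2$ if $\tau\geq\frac12$, and at most $2g\leq4(g-p)$ if $\tau<\frac12$. So \eqref{claim} holds in all cases. \hfill$\Box$

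\end{document}
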